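\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Sobolev norms for NLS on $S^1$ via the linearized energy]
{A short proof of polynomial bounds on high Sobolev norms for Nonlinear
Schr\"odinger Equations on $S^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sohinger proved that the $H^s$ norm of a solution of the defocusing NLS on
$S^1$ with nonlinearity $|u|^{2k}u$ grows at most like $|t|^{2s+}$, for every
real $s\geq1$. We give a short proof of this theorem, with exponent $2s-1$.
The idea is to evaluate the energy of the linearized equation on
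$|\partial_x|^{s-1}u$. This quantity is comparable to $\|u\|_{H^s}^2$, and a
Leibniz rule and Sobolev embedding suffice to control its time derivative. No
dispersive estimate, normal form or analysis of resonances is needed. We also
give elementary proofs of Sohinger's bounds for three modifications of the
cubic NLS.
\end{abstract}

\maketitle

\section{Introduction.}

\subsection{Setup of the Problem.}

Let $k\geq1$ be an integer and let $s\geq 1$ be real. We study the equation
\begin{equation}\label{eq:NLS}
\begin{cases}
iu_t+u_{xx}=|u|^{2k}u,\quad x\in S^1,\ t\in\R,\\
u(x,0)=\Phi(x)\in H^s(S^1).
\end{cases}
\end{equation}
It is classical that \eqref{eq:NLS} has a unique global solution
$u\in C(\R;H^s)$, and that the \emph{mass} and the \emph{energy}
\[
M(u)=\int|u|^2,\qquad
E(u)=\frac12\int|u_x|^2+\frac1{2k+2}\int|u|^{2k+2}
\]
do not depend on time; see for example \cite[Chapter 3]{Tao} or
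\cite[Section 2]{BPTV}. These laws bound the $H^1$ norm. The question is how
fast the $H^s$ norm can grow when $s>1$, that is, how fast the solution can
move to high frequencies.

Following \cite{So}, we ask the same question for three modifications of the
cubic equation, again with data $\Phi\in H^s(S^1)$:
\begin{align}
iu_t+u_{xx}&=(V*|u|^2)u, && V\in L^1(S^1)\text{ even},\ V\geq0,
\label{eq:Hartree}\\
iu_t+u_{xx}&=|u|^2u+\lambda u, && \lambda\in C^\infty(S^1)\text{ real-valued},
\label{eq:potential}\\
iu_t+u_{xx}&=\lambda|u|^2u, && \lambda\in C^\infty(S^1),\ \lambda\geq0.
\label{eq:inhom}
\end{align}
Each of them conserves the mass and an energy $E$, which is written out in
Section 4. A global solution will always mean a solution in $C(\R;H^s)$. The
conservation laws are the only properties of the flows that we quote.

\subsection{Statement of the Main Results.}

Our main purpose is to give a simple proof of the following result.

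\begin{theorem}\label{thm:main}
Let $k\geq1$ be an integer, let $s\geq1$ be real, and let $u$ be a global
solution of \eqref{eq:NLS}. There is a constant $C=C(s,k,E(\Phi),M(\Phi))$,
continuous in the energy and the mass, such that
\begin{equation}\label{eq:main}
\|u(t)\|_{H^s}\leq C\big(\|\Phi\|_{H^s}+|t|^{2s-1}\|\Phi\|_{H^1}\big),
\qquad t\in\R.
\end{equation}
In particular, $\|u(t)\|_{H^s}\leq 2C(1+|t|)^{2s-1}\|\Phi\|_{H^s}$.
\end{theorem}

This contains the main theorem of \cite{So}, which is the last inequality for
$k\geq2$ with exponent $2s+$. (We write $r+$ for $r+\epsilon$, with
$\epsilon>0$ arbitrarily small.) The other three theorems of \cite{So}, whose
exponents are $\frac s2+$, $s+$ and $2s+$, follow from the next three
statements. In each of them $s\geq1$ is real, $t\in\R$ is arbitrary, and $C$
depends on $s$, on $V$ or $\lambda$, and continuously on $E(\Phi)$ and
$M(\Phi)$.

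\begin{theorem}\label{thm:Hartree}
Global solutions of \eqref{eq:Hartree} satisfy
$\|u(t)\|_{H^s}\leq C(1+|t|)^{s/2}\|\Phi\|_{H^s}$.
\end{theorem}

\begin{theorem}\label{thm:potential}
Global solutions of \eqref{eq:potential} satisfy
$\|u(t)\|_{H^s}\leq C(1+|t|)^{s}\|\Phi\|_{H^s}$.
\end{theorem}

\begin{theorem}\label{thm:inhom}
Global solutions of \eqref{eq:inhom} satisfy
$\|u(t)\|_{H^s}\leq C(1+|t|)^{2s-1}\|\Phi\|_{H^s}$.
\end{theorem}

\subsection{Previously known results.}

Polynomial bounds on high Sobolev norms go back to Bourgain \cite{B96} and
Staffilani \cite{St}. Sohinger \cite{So} obtained the exponent $2s+$ for
\eqref{eq:NLS} by the upside-down $I$-method. His proof uses the local theory
in $X^{s,b}$ spaces, Strichartz estimates, and a case analysis of dyadic pieces
in frequency and in modulation.

Better exponents are known. Bourgain \cite{B04} obtained $\frac{s-1}2+$ for
$k=2$ by iterated normal forms. Colliander, Kwon and Oh \cite{CKO} showed that
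this method gives $2(s-1)+$ for $k\geq3$, and they reached $(s-1)+$ by
combining it with the upside-down $I$-method. For integer $s$, modified
energies and dispersive estimates give $(s-1)+$, by Planchon, Tzvetkov and
Visciglia \cite{PTV}, and $\frac{s-1}2+$, by Berti, Planchon, Tzvetkov and
Visciglia \cite{BPTV}. The energy in \cite{BPTV} has a number of correction
terms that grows with $s$, and their coefficients are found by solving a linear
system. We do not improve on these exponents. Our contribution is the proof,
which treats all real $s$ and all $k$ with one explicit energy.

The closest earlier arguments are the modified energy arguments of Ozawa and
Visciglia \cite{OV} and of Thirouin \cite{Th}. In particular, Thirouin combines
a modified energy, a Leibniz lemma and Sobolev embedding to get polynomial
bounds in $H^{\alpha+n}$, $n\in\mathbb N$, for the cubic equation with
dispersion $|\partial_x|^\alpha$, $1<\alpha<2$. We follow this general scheme,
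with a different energy. If $s$ is an integer and $|\partial_x|^{s-1}$ is
replaced by $\partial_x^{s-1}$, our two correction terms are among those used
in \cite{BPTV}. The idea of applying $s-1$ derivatives and working at the level
of the Hamiltonian appears in \cite{CKO}. So does a gain of almost half a
derivative followed by interpolation with $H^1$, which is obtained there after
the normal form reduction.

\subsection{Techniques of the Proof.}

Put $F(u)=|u|^{2k}u$. The linearization of \eqref{eq:NLS} at $u$ is $iw_t=Lw$,
where $L=-\partial_x^2+F'(u)$ is the Hessian of the energy. The operator $L$ is
only real-linear, but it is symmetric and non-negative for the real inner
product $(f,g)=\re\int f\bar g$.

By translation invariance, $u_x$ solves the linearized equation. The function
$w=|\partial_x|^{s-1}u$ solves it up to an error, $iw_t=Lw+R$, where $R$ is the
defect in the Leibniz rule. Since $(Lw,iLw)=0$, we have formally
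\[
\frac{d}{dt}(Lw,w)=-2(Lw,iR)+(L_tw,w).
\]
The quantity $(Lw,w)$ controls $\|u\|_{\dot H^s}^2$. Both terms on the right
are bounded by $\|u\|_{H^s}\|u\|_{H^{s-\gamma}}$ for some $\gamma>0$: the first
because $R$ is of lower order, and the second because $u_t$ is bounded in
$H^{-1}$. Interpolation then gives a sublinear differential inequality, and the
theorem follows.

Theorem \ref{thm:inhom} is proved in the same way. For Theorems
\ref{thm:Hartree} and \ref{thm:potential} we use a quadrilinear correction of
the type used in \cite[Section 4]{So}, and we observe that Sobolev embedding is
enough to estimate it.

\medskip
\textbf{Organization of the paper:}
Section 2 fixes notation. Section 3 contains the proof of Theorem
\ref{thm:main}. Section 4, which is not needed for that theorem, treats the
three modified equations. Two routine rules of differentiation are verified in
Appendix A.

\section{Some notation.}

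We give $S^1=\R/2\pi\Z$ the measure $dx/2\pi$; this only rescales the norms,
$M$, $E$ and $V$ by constants. We set $\jb n=(1+n^2)^{1/2}$,
$\hat f(n)=\int fe^{-inx}$ and $\|f\|_{H^r}^2=\sum_n\jb n^{2r}|\hat f(n)|^2$.
The pairing $(f,g)=\re\int f\bar g$ extends to $H^{-1}\times H^1$. It is
symmetric, and $(if,g)=-(f,ig)$.

For each equation we will specify a number $K$, continuous in $E(\Phi)$ and
$M(\Phi)$, such that $\|u(t)\|_{H^1}\leq K$ for all $t$. We write $X\lesssim Y$
if $X\leq C_0(1+K)^{C_0}Y$, where $C_0$ depends only on $s$, $k$, $V$,
$\lambda$ and the fixed exponents in the inequality. All implied constants are
therefore of the form required in the theorems.

The Cauchy--Schwarz inequality, the product rule and H\"older's inequality
give, respectively,
\begin{gather}
\|f\|_{L^\infty}\leq\|\hat f\|_{\ell^1}\lesssim\|f\|_{H^r}\qquad(r>\tfrac12),
\label{eq:sob}\\
\|fg\|_{H^1}\lesssim\|f\|_{H^1}\|g\|_{L^\infty}+\|f\|_{L^\infty}\|g\|_{H^1},
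\label{eq:prod}\\
\|f\|_{H^{(1-\theta)a+\theta b}}\leq\|f\|_{H^a}^{1-\theta}\|f\|_{H^b}^\theta
\qquad(0\leq\theta\leq1).\label{eq:interp}
\end{gather}
We also recall that $H^r$ is an algebra for $r\geq1$.

The next lemma lets us compute directly with $H^s$ solutions, without
approximating them by smooth ones. Let
$\mathcal X=C(\R;H^1)\cap C^1(\R;H^{-1})$.

\begin{lemma}\label{lem:calc}
\textup{(i)} If $f,g\in\mathcal X$, then $fg\in\mathcal X$ and
$(fg)_t=f_tg+fg_t$.

\textup{(ii)} If $w\in\mathcal X$ and $iw_t+w_{xx}=h\in C(\R;H^1)$, then
$\frac d{dt}\|w_x\|_{L^2}^2=-2(w_x,ih_x)$.
\end{lemma}

\section{Quintic and Higher Order NLS.}

Let $u$ be a global solution of \eqref{eq:NLS}; the case $k=1$ is allowed. Put
$K=(M(\Phi)+2E(\Phi))^{1/2}$. By conservation, $\|u(t)\|_{H^1}\leq K$. Moreover
$K^2\leq\|\Phi\|_{H^1}^2+\|\Phi\|_{L^\infty}^{2k}\|\Phi\|_{L^2}^2$. Thus, by
\eqref{eq:sob} and the equation,
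\begin{equation}\label{eq:apriori}
\|u(t)\|_{H^1}\leq K\lesssim\|\Phi\|_{H^1},\qquad
\|u(t)\|_{L^\infty}+\|u_t(t)\|_{H^{-1}}\lesssim1.
\end{equation}
This proves Theorem \ref{thm:main} for $s=1$. From now on $s>1$ and
$\Phi\neq0$. We set
\begin{equation}\label{eq:gamma}
\gamma=\frac{s-1}{2s-1},\qquad\text{so that}\qquad
0<\gamma<\tfrac12\quad\text{and}\quad\gamma\leq s-1.
\end{equation}

\subsection{Definition of the linearized energy.}

Let $A$ be the Fourier multiplier with symbol $|n|^{s-1}$. The symbol is real
and even, so $A\bar f=\overline{Af}$. The differential of
$F(z)=z^{k+1}\bar z^k$ is
\[
F'(z)\zeta=(k+1)|z|^{2k}\zeta+kz^{k+1}\bar z^{k-1}\bar\zeta,
\]
and the associated quadratic form is the real polynomial
\[
P(z,\zeta)=(k+1)|z|^{2k}|\zeta|^2
+k\re\big(z^{k+1}\bar z^{k-1}\bar\zeta^2\big).
\]
Note that
\begin{equation}\label{eq:P}
\partial_{\bar\zeta}P=F'(z)\zeta,\qquad 0\leq P\leq(2k+1)|z|^{2k}|\zeta|^2.
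\end{equation}
We define
\[
w=Au,\qquad Y(t)=\|u\|_{L^2}^2+\|w_x\|_{L^2}^2+\int P(u,w).
\]
The first two terms add up to $\sum_n(1+|n|^{2s})|\hat u(n)|^2$. Hence
\eqref{eq:apriori} and \eqref{eq:P} give
\begin{equation}\label{eq:equiv}
\|u(t)\|_{H^s}^2\lesssim Y(t)\lesssim\|u(t)\|_{H^s}^2.
\end{equation}

\subsection{A Leibniz rule.}

The following is an elementary estimate of the type studied by Kenig, Ponce and
Vega \cite{KPV}.

\begin{lemma}\label{lem:Leibniz}
For $p\geq2$ and $f_1,\dots,f_p\in H^s$,
\[
\Big\|A(f_1\cdots f_p)-\sum_{j}(Af_j)\prod_{l\neq j}f_l\Big\|_{H^1}
\lesssim\sum_j\|f_j\|_{H^{s-\gamma}}\prod_{l\neq j}\|f_l\|_{H^1}.
\]
\end{lemma}

\begin{proof}
The $n$-th Fourier coefficient of the function on the left is
\[
\sum_{n_1+\dots+n_p=n}m\,\hat f_1(n_1)\cdots\hat f_p(n_p),\qquad
m=|n|^{s-1}-\sum_j|n_j|^{s-1}.
\]
By symmetry it is enough to treat the terms with $|n_1|\geq\dots\geq|n_p|$, and
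we may assume $n_1\neq0$, since otherwise $m=0$. By \eqref{eq:gamma}, the
function $|x|^{s-1}$ is H\"older continuous of order $\gamma$ on $[-p,p]$.
Comparing its values at $n/n_1$ and $1$, we get
\[
\big||n|^{s-1}-|n_1|^{s-1}\big|\lesssim|n_1|^{s-1-\gamma}|n-n_1|^\gamma
\lesssim|n_1|^{s-1-\gamma}|n_2|^\gamma .
\]
For $j\geq2$ we also have $|n_j|^{s-1}\leq|n_1|^{s-1-\gamma}|n_2|^\gamma$.
Therefore $\jb n|m|\lesssim\jb{n_1}^{s-\gamma}\jb{n_2}^\gamma$. By Young's
inequality, these terms contribute at most a constant times
\[
\|f_1\|_{H^{s-\gamma}}\,\|\jb{\cdot}^\gamma\hat f_2\|_{\ell^1}
\prod_{l\geq3}\|\hat f_l\|_{\ell^1}.
\]
Since $1-\gamma>\frac12$, the lemma follows from \eqref{eq:sob}.
\end{proof}

\subsection{Control on the derivative of $Y$.}

\begin{lemma}\label{lem:key}
The function $Y$ is $C^1$, and
$|Y'(t)|\lesssim\|u(t)\|_{H^s}\|u(t)\|_{H^{s-\gamma}}$.
\end{lemma}

We first deduce the theorem.

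\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\theta=\frac\gamma{s-1}=\frac1{2s-1}$, so that
$s-\gamma=(1-\theta)s+\theta$. By Lemma \ref{lem:key}, \eqref{eq:interp} and
\eqref{eq:equiv}, we have $|Y'|\lesssim K^\theta Y^{1-\theta/2}$. Since
$Y\geq M(\Phi)>0$, this says that $|(Y^{\theta/2})'|\lesssim K^\theta$.
Integrating, and raising to the power $1/\theta$, we obtain
\[
Y(t)^{1/2}\lesssim Y(0)^{1/2}+K|t|^{2s-1}.
\]
By \eqref{eq:apriori} and \eqref{eq:equiv}, this is \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
We have $F(u)\in C(\R;H^s)$ and $u_t\in C(\R;H^{s-2})$, so $u,w\in\mathcal X$.
Applying $A$ to \eqref{eq:NLS} gives
\[
iw_t+w_{xx}=g+R,\qquad\text{where}\quad g=F'(u)w,\quad R=AF(u)-F'(u)Au.
\]
Both $g$ and $R$ lie in $C(\R;H^1)$. Lemma \ref{lem:calc}(ii) yields
\[
\frac d{dt}\|w_x\|_{L^2}^2=-2(w_x,ig_x)-2(w_x,iR_x).
\]
Let $G=2(\partial_{\bar z}P)(u,w)$. By Lemma \ref{lem:calc}(i), \eqref{eq:P},
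and the equation $w_t=iw_{xx}-ig-iR$,
\[
\frac d{dt}\int P(u,w)=(u_t,G)+2(w_t,g)=(u_t,G)+2(w_x,ig_x)-2(g,iR).
\]
Here we integrated by parts and used $(ig,g)=0$. When we add the two
identities, the terms $(w_x,ig_x)$ cancel. The mass is constant, so
\begin{equation}\label{eq:identity}
Y'=-2(w_x,iR_x)-2(g,iR)+(u_t,G).
\end{equation}
By \eqref{eq:apriori}, it follows that
\begin{equation}\label{eq:Yprime}
|Y'|\lesssim\|w\|_{H^1}\|R\|_{H^1}+\|G\|_{H^1}.
\end{equation}

The function $R$ is exactly the expression in Lemma \ref{lem:Leibniz}, with
$k+1$ factors equal to $u$ and $k$ factors equal to $\bar u$. Hence
$\|R\|_{H^1}\lesssim\|u\|_{H^{s-\gamma}}$.

Each monomial in $G$ is a product of factors $u,\bar u$, which are bounded in
the algebra $H^1$, and of exactly two factors $w,\bar w$. By \eqref{eq:prod}
and \eqref{eq:sob},
\[
\|G\|_{H^1}\lesssim\|w\|_{H^1}\|w\|_{L^\infty}
\lesssim\|w\|_{H^1}\|w\|_{H^{1-\gamma}}
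\leq\|w\|_{H^1}\|u\|_{H^{s-\gamma}}.
\]
Since $\|w\|_{H^1}\leq\|u\|_{H^s}$, the lemma follows from \eqref{eq:Yprime}.
\end{proof}

\begin{remark}
Only the inequalities in \eqref{eq:gamma} were used. Taking
$\gamma=(s-1)/\kappa$, we see that the exponent $2s-1$ in \eqref{eq:main} can
be replaced by any $\kappa\geq1$ with $\kappa>2(s-1)$.
\end{remark}

\section{Modifications of the Cubic NLS.}

\subsection{Modifications 1 and 2: Hartree Equation and Cubic NLS with a
Potential.}

Both \eqref{eq:Hartree} and \eqref{eq:potential} have the form
\[
iu_t+u_{xx}=N(u),\qquad N(u)=(V*|u|^2)u+\lambda u,
\]
with $\lambda=0$ in the first case, and with $V$ the Dirac mass in the second.
In both cases $\hat V$ is real, even and bounded. The conserved energy is
\[
E(u)=\frac12\int|u_x|^2+\frac14\int(V*|u|^2)|u|^2+\frac12\int\lambda|u|^2,
\]
so we can take $K^2=2E(\Phi)+(1+\|\lambda\|_{L^\infty})M(\Phi)$. Let $\beta=1$
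for \eqref{eq:Hartree}, and let $\beta=\frac12$ for \eqref{eq:potential}.

\begin{lemma}\label{lem:cubic}
For $|t|\leq T$,
\[
\|u(t)\|_{H^s}^2-\|\Phi\|_{H^s}^2
\lesssim(1+T)\sup_{|t'|\leq T}\|u(t')\|_{H^{s-\beta}}^2.
\]
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:Hartree} and \ref{thm:potential}]
Let $S=\sup_{|t|\leq T}\|u(t)\|_{H^s}$, which is finite. By Lemma
\ref{lem:cubic} and interpolation between $H^s$ and $L^2$,
\[
S^2-\|\Phi\|_{H^s}^2\lesssim(1+T)S^{2-2\beta/s}\|\Phi\|_{L^2}^{2\beta/s}.
\]
So either $S^2\leq2\|\Phi\|_{H^s}^2$, or
$S\lesssim(1+T)^{s/(2\beta)}\|\Phi\|_{L^2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cubic}]
We start with two estimates, valid for $0\leq r\leq s$. The inequality
$\jb{n+m}^r\lesssim\jb n^r+\jb m^r$, Young's inequality and \eqref{eq:sob} give
$\|fg\|_{H^r}\lesssim\|f\|_{H^r}\|g\|_{H^1}+\|f\|_{H^1}\|g\|_{H^r}$.
Convolution with $V$ and multiplication by $\lambda$ are bounded on $H^r$.
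Hence $\|N(u)\|_{H^r}\lesssim\|u\|_{H^r}$, and in particular
$\|N(u)\|_{H^1}\lesssim1$.

Next, let $\Gamma=\{(n_1,\dots,n_4)\in\Z^4:n_1-n_2+n_3-n_4=0\}$ and
$\mu=\max_j\jb{n_j}$. On $\Gamma$, the largest $|n_j|$ is at most three times
the second largest. We estimate the two corresponding factors in $\ell^2$ and
the other two in $\ell^1$, and obtain
\begin{equation}\label{eq:multi}
\sum_\Gamma\mu^{2r}\prod_{j=1}^4|\hat f_j(n_j)|\lesssim\|u\|_{H^r}^2
\qquad\text{whenever }f_1,\dots,f_4\in\{u,N(u)\}.
\end{equation}
With $r=s$, this bound shows that the quadrilinear series below converge
absolutely, with sums that are locally bounded in time. The identities that
follow are understood after integration in time, and they are justified term by
term by Fubini's theorem.

Put $\phi(x)=\jb x^{2s}$ and
$U=\hat V(n_1-n_2)\hat u(n_1)\overline{\hat u(n_2)}\hat u(n_3)
\overline{\hat u(n_4)}$. The equation gives
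\[
\frac d{dt}\|u\|_{H^s}^2=2\im\sum_\Gamma\phi(n_4)U+B,\qquad
B=2\im\sum_{n,m}\phi(n)\hat\lambda(n-m)\hat u(m)\overline{\hat u(n)}.
\]
On $\Gamma$, exchanging $(n_1,n_2)$ with $(n_3,n_4)$ preserves $U$, and
exchanging $(n_1,n_3)$ with $(n_2,n_4)$ conjugates it. Thus
\begin{equation}\label{eq:sym}
\frac d{dt}\|u\|_{H^s}^2=-\frac12\im\sum_\Gamma\Omega_sU+B,\qquad
\Omega_s=\phi(n_1)-\phi(n_2)+\phi(n_3)-\phi(n_4).
\end{equation}
In the same way, since $\lambda$ is real, we may replace $2\phi(n)$ by
$\phi(n)-\phi(m)$ in $B$. The mean value theorem gives
$|\phi(n)-\phi(m)|\lesssim\jb{n-m}^{s+1/2}\jb n^{s-1/2}\jb m^{s-1/2}$. As
$\hat\lambda$ decays rapidly, $|B|\lesssim\|u\|_{H^{s-1/2}}^2$. For
\eqref{eq:Hartree} we have $B=0$.

Write $n_1=n_2+a$ and $n_3=n_2+b$, so that $n_4=n_2+a+b$. Then
$\Omega:=n_1^2-n_2^2+n_3^2-n_4^2=-2ab$, and the fundamental theorem of calculus
gives
\[
\Omega_s=\Psi\,\Omega,\qquad
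\Psi=\frac12\int_0^1\!\!\int_0^1\phi''(n_2+ya+zb)\,dy\,dz.
\]
The argument of $\phi''$ is a convex combination of the $n_j$, so
$|\Psi|\lesssim\mu^{2s-2}$. Let $\Lambda=\sum_\Gamma\Psi U$. Then
\[
\frac{d\Lambda}{dt}=-i\sum_\Gamma\Omega_sU+\mathcal R,
\]
where $\mathcal R$ is the sum of the four expressions obtained from $\Lambda$
by replacing one copy of $u$ with $-iN(u)$. By \eqref{eq:multi} with $r=s-1$,
we have $|\Lambda|+|\mathcal R|\lesssim\|u\|_{H^{s-1}}^2$. Finally,
\eqref{eq:sym} gives
\[
\frac d{dt}\Big(\|u\|_{H^s}^2+\frac12\re\Lambda\Big)=B+\frac12\re\mathcal R,
\]
and integrating from $0$ to $t$ proves the lemma.
\end{proof}

\subsection{Modification 3: Cubic NLS with Inhomogeneous Nonlinearity.}

\begin{proof}[Proof of Theorem \ref{thm:inhom}]
The conserved energy is $E(u)=\frac12\int|u_x|^2+\frac14\int\lambda|u|^4$.
Since $\lambda\geq0$, \eqref{eq:apriori} holds with
$K=(M(\Phi)+2E(\Phi))^{1/2}$. We repeat Section 3 with $k=1$, multiplying $P$,
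$g$ and $G$ by $\lambda$. The equivalence \eqref{eq:equiv}, the identity
\eqref{eq:identity} and the bound on $G$ are unchanged. The remainder is now
\[
R=A(\lambda u^2\bar u)-\lambda F'(u)Au.
\]
It is the sum of $(A\lambda)u^2\bar u$ and of the expression in Lemma
\ref{lem:Leibniz} for the four factors $\lambda,u,u,\bar u$. As $\lambda$ is
smooth and $s-\gamma\geq1$, we again have
$\|R\|_{H^1}\lesssim\|u\|_{H^{s-\gamma}}$. Hence Lemma \ref{lem:key} and
\eqref{eq:main} hold for \eqref{eq:inhom}.
\end{proof}

\section{Appendix A: Proof of Lemma \ref{lem:calc}.}

\begin{proof}
(i) Multiplication is continuous from $H^1\times H^1$ to $H^1$ and so, by
duality, from $H^{-1}\times H^1$ to $H^{-1}$. We can therefore let $\tau\to0$
in the identity
\[
\frac{(fg)(t+\tau)-(fg)(t)}\tau
=\frac{f(t+\tau)-f(t)}\tau\,g(t+\tau)+f(t)\,\frac{g(t+\tau)-g(t)}\tau ,
\]
with convergence in $H^{-1}$. The limit is continuous in $t$.

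(ii) For each $n$ we have
$\frac d{dt}\,n^2|\hat w(n)|^2
=-2n^2\re\big(\hat w(n)\overline{i\hat h(n)}\big)$.
We integrate in time and sum over $n$. Fubini's theorem applies because
$\sum_nn^2|\hat w(n)||\hat h(n)|\leq\|w\|_{H^1}\|h\|_{H^1}$. The resulting
integrand $-2(w_x,ih_x)$ is continuous in time, and the claim follows.
\end{proof}

\end{document}
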